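\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{re}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}[2]{\langle #1|#2\rangle}

\begin{document}

\centerline{\Large Framed Chains and the Classification}
\centerline{\Large of Discrete Connections on Triangulated Manifolds}

\vspace{0.3cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} {\it The discrete $GL_n$-connections of Dynnikov and Novikov
\cite{DN} were classified by Novikov \cite{N}, who found a complete set of
gauge invariants and all relations among them. We give a short proof of this
theorem. Cut the manifold into its $n$-simplices, leaving them attached only
at the vertices. The map that glues them back has a homology exact sequence,
and Novikov's invariants and relations are the generators and relations read
off from it. One argument covers all dimensions, orientable and nonorientable
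manifolds, and coefficients in any abelian group.}

\vspace{0.3cm}

{\bf I. Definitions and the Classification Theorem.}

\vspace{0.2cm}

Let $M$ be a closed connected triangulated manifold of dimension $n\geq2$
(for other complexes see Remark 2). The letters $i,j,l$ denote vertices and
$T,T'$ denote $n$-simplices. Chains and homology have integer coefficients.
Let $G$ be an abelian group, written multiplicatively; in \cite{N} it is
$\mathbb R^*$ or $\mathbb C^*$.

The triangle equation $\sum_{i\in T}b_{T:i}\psi_i=0$ depends only on the
ratios $\mu^T_{ij}=b_{T:i}/b_{T:j}$. Accordingly, a {\bf Connection} is a
family $\mu^T_{ij}\in G$, $[ij]\subset T$, such that
\begin{equation}\label{conn}
\mu^T_{ij}\mu^T_{ji}=1,\qquad \mu^T_{ij}\mu^T_{jl}\mu^T_{li}=1 .
\end{equation}
A {\bf Gauge Transformation} replaces $\mu^T_{ij}$ by
$h_i\mu^T_{ij}h_j^{-1}$, where $h_i\in G$. A {\bf Framed Simplex}
$\fr{\sigma}{T}$ is an oriented simplex $\sigma$ together with a choice of
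$T\supset\sigma$. The {\bf Holonomy} $\mu(\gamma)$ of a path $\gamma$ of
framed edges $\fr{ij}{T}$ is the product of the corresponding $\mu^T_{ij}$.
For closed paths it is gauge invariant.\footnote{In \cite{N} the
$\mu^T_{ij}$ carry the opposite sign, so the triple product is $-1$ and the
holonomy is $\prod(-\mu^T_{ij})$; see Section III there. The invariants are
the same as ours.}

Call $T,T'$ {\bf Neighbors} if they share an $(n-1)$-face. The Poincar\'e
dual cell $D_\sigma$ of a simplex $\sigma$ has a vertex for each
$T\supset\sigma$, an edge for each pair of neighbors containing $\sigma$, and
a 2-cell for each $(n-2)$-simplex containing $\sigma$. It is a cone, so its
cellular chains form an exact sequence
\begin{equation}\label{dual}
C_2(D_\sigma)\to C_1(D_\sigma)\to C_0(D_\sigma)\to\Z\to0 .
\end{equation}
(For a triangulation that is not combinatorial, read ``dual block'' for
``dual cell''; see \cite[\S\S39, 64]{Mu}.) We shall use only two facts from
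topology: this one, and the long exact homology sequence of a short exact
sequence of chain complexes \cite[\S24]{Mu}.

The {\bf Local Invariants} of a connection are
$$\rho^{TT'}_{ij}=\mu^T_{ij}\mu^{T'}_{ji},$$
where $T,T'$ are neighbors containing $[ij]$. We always identify
$\rho^{TT'}_{ji}=\rho^{T'T}_{ij}=(\rho^{TT'}_{ij})^{-1}$, so there is one
invariant for each edge of each $(n-1)$-simplex. The {\bf Local Relations}
are the following.

\medskip
{\bf A.} $\rho^{TT'}_{ij}\rho^{TT'}_{jl}\rho^{TT'}_{li}=1$ whenever the
neighbors $T,T'$ both contain $[ijl]$.

{\bf B.} $\rho^{T_1T_2}_{ij}\rho^{T_2T_3}_{ij}\cdots\rho^{T_mT_1}_{ij}=1$
whenever $T_1\ldots T_m$ bounds a 2-cell of $D_{[ij]}$.
\medskip

For arbitrary $T,T'\supset[ij]$, let $\rho^{TT'}_{ij}$ be the product of the
local invariants along a path from $T$ to $T'$ in $D_{[ij]}$. By
(\ref{dual}) such a path exists, and B makes its choice irrelevant. For a
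connection the product telescopes to $\mu^T_{ij}\mu^{T'}_{ji}$.

Write $H_1(M)=\Z^{b_1}\oplus\bigoplus_s\Z/m_s$. Choose closed framed paths
$\gamma_k$ and $a_s$ representing generators of the infinite and the finite
summands. The {\bf Topological Invariants} are $\mu(\gamma_k)$ and
$\mu(a_s)$.

Choose also 2-cycles $z_q$ generating $H_2(M)$, and 2-chains $u_s$ with
$\partial u_s=m_sa_s$ in $M$. Write each as a sum of oriented triangles and
frame the triangles in any way. To each of these chains attach a list of
framed edges:
\begin{itemize}
\item for $z_q$, the oriented sides of its triangles;
\item for $u_s$, the reversed sides of its triangles, together with $m_s$
copies of the edges of $a_s$.
\end{itemize}
In either list an edge occurs equally often in its two directions. Split the
list in any way into pairs $\fr{ij}{T},\fr{ji}{T'}$, and let $\rho(z_q)$ or
$\rho(u_s)$ be the product of the $\rho^{TT'}_{ij}$ over the pairs. The
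{\bf Global Relations} are the following.

\medskip
{\bf C.} $\rho(z_q)=1$.

{\bf D.} $\rho(u_s)=\mu(a_s)^{m_s}$.
\medskip

If $a_s$ has the framing induced from $u_s$, as in \cite{N}, its edges
contribute only factors $\rho^{TT}_{ij}=1$, and $\rho(u_s)$ is the product
over the inner edges of $u_s$.

\begin{thm}[Novikov {\cite[Theorems 1 and 5]{N}}] \

{\rm I.} The invariants $\rho^{TT'}_{ij},\mu(\gamma_k),\mu(a_s)$ of a
connection satisfy {\rm A--D}. Every family of elements of $G$ satisfying
{\rm A--D} is the family of invariants of a connection, and this connection
is unique up to a gauge transformation.

{\rm II.} If $n=2$ and $M$ is oriented, {\rm A--D} reduce to the single
relation $\prod\rho^{TT'}_{ij}=1$. The product is over all edges, and $T,T'$
are positively oriented with $\partial T=[ij]+\ldots$,
$\partial T'=[ji]+\ldots$.

{\rm III.} If $n=3$, $M$ is oriented and the $z_q$ form a basis of $H_2(M)$,
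there is exactly one dependence among the relations {\rm A--D}. Namely, the
product of all relations {\rm A} and the product of all relations {\rm B} are
the same identity $\prod\rho^{TT'}_{ij}=1$. The product is over all edges
$[ij]$ of all triangles $[ijl]$, and $T,T'$ are positively oriented with
$\partial T=[ijl]+\ldots$, $\partial T'=[jil]+\ldots$.
\end{thm}

In III each relation is regarded as a Laurent monomial in the invariants. A
dependence is a product of integer powers of these monomials that is
identically 1. ``Exactly one'' means that the dependences form an infinite
cyclic group with the stated generator.

The proof in \cite{N} solves for $\mu$ in stages. For surfaces it uses square
roots of the $\rho$'s; this version is repeated in \cite{GN}. For $n\geq3$ it
solves the equations in the star of each edge and forms a 2-cochain from the
errors. That cochain is shown to be well defined, closed and exact, and the
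local solutions are then corrected twice. Nonorientable manifolds are treated
through a double covering. We know of no other proof. The argument below
needs none of these steps: it finds a presentation of one abelian group, which
does not involve $G$.

\vspace{0.3cm}

{\bf II. Framed Chains and the Abelian Holonomy.}

\vspace{0.2cm}

Take disjoint copies of the $n$-simplices of $M$ and glue them at the
vertices only. The chains of this space form the {\bf Framed Chain Complex}
$F$:
$$F_0=C_0(M),\qquad F_p=\bigoplus_TC_p(T)\quad(p\geq1).$$
For $p\geq1$ the group $F_p$ is spanned by the framed $p$-simplices. In
positive degrees $F$ is a direct sum of chain complexes of simplices, so
$H_2(F)=0$.

Forgetting the framing is a surjective chain map $F\to C(M)$. Let $N$ be its
kernel. Since $N_0=0$ and $H_2(F)=0$, the long exact sequence gives
\begin{equation}\label{les}
0\to H_2(M)\stackrel{\delta}{\longrightarrow}H_1(N)\to H_1(F)\to H_1(M)\to0 .
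\end{equation}
Here $\delta$ is the usual connecting map: frame a 2-cycle and take its
boundary in $F$. The two lemmas below interpret the middle terms.

\begin{lem}
Holonomy is a bijection from the gauge classes of connections onto
${\rm Hom}(H_1(F),G)$.
\end{lem}

Proof. By (\ref{conn}), a connection is the same as a homomorphism
$\mu:F_1\to G$ trivial on $\partial F_2$. Its holonomy is its restriction to
cycles. Fix a vertex, and a framed path $p_i$ from it to each vertex $i$.
Given $\chi:H_1(F)\to G$, put
$$\chi^T_{ij}=\chi\bigl(p_i+\fr{ij}{T}-p_j\bigr).$$
The $p_i$ cancel along every cycle, in particular along the boundary of a
framed triangle. So this is a connection with holonomy $\chi$. If $\mu$ is
any connection with holonomy $\chi$, then
$\chi^T_{ij}=\mu(p_i)\,\mu^T_{ij}\,\mu(p_j)^{-1}$, which is a gauge transform
of $\mu$. \hfill$\Box$

\medskip
Put $r^{TT'}_{ij}=\fr{ij}{T}+\fr{ji}{T'}=\fr{ij}{T}-\fr{ij}{T'}\in N_1$. The
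holonomy of this cycle is $\rho^{TT'}_{ij}$. We also read A--D additively,
with $r^{TT'}_{ij},\gamma_k,a_s$ in place of
$\rho^{TT'}_{ij},\mu(\gamma_k),\mu(a_s)$.

\begin{lem}
The group $H_1(N)$ is generated by the $r^{TT'}_{ij}$ with $T,T'$ neighbors,
and {\rm A, B} are defining relations.
\end{lem}

Proof. We have $H_1(N)=N_1/\partial N_2$. For $p\geq1$ the group $N_p$ is the
direct sum, over the $p$-simplices $\sigma$, of the groups
$$N_\sigma=\Bigl\{\sum_{T\supset\sigma}x_T\fr{\sigma}{T}:\ \sum x_T=0\Bigr\}
=\ker\bigl(C_0(D_\sigma)\to\Z\bigr).$$
By (\ref{dual}), $N_\sigma\cong C_1(D_\sigma)/\partial C_2(D_\sigma)$, and a
dual edge corresponds to a difference $\fr{\sigma}{T}-\fr{\sigma}{T'}$ with
$T,T'$ neighbors. For $p=1$ this says that $N_1$ has the generators
$r^{TT'}_{ij}$ and the defining relations B. For $p=2$ it says that $N_2$ is
generated by the differences $\fr{ijl}{T}-\fr{ijl}{T'}$. Their boundaries
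$r^{TT'}_{ij}+r^{TT'}_{jl}+r^{TT'}_{li}$ give the relations A. \hfill$\Box$

\medskip
The group $H_1(F)$ is the framed homology group of \cite{N}, where its
generators are also listed. Lemma 1 is the familiar description of edge
weights on a bipartite graph modulo gauge, as in \cite{GK}; here the graph
joins each $T$ to its vertices. Comparing a complex with the simplices that
cover it is the classical idea behind nerve theorems, cf.\ \cite{D}. What we
add is the complex $F$ and the use of (\ref{les}).

\vspace{0.3cm}

{\bf III. Reconstruction in All Dimensions.}

\vspace{0.2cm}

Proof of part I. By Lemma 1, it is enough to show that $H_1(F)$ has the
generators $r^{TT'}_{ij},\gamma_k,a_s$ and the defining relations A--D.
Indeed, a homomorphism $H_1(F)\to G$ is then precisely a solution of A--D in
$G$.

Regard $z_q$ and $u_s$ as framed chains. Summing the two lists of Section I
pair by pair gives, in $F_1$,
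$$r(z_q)=\partial z_q,\qquad r(u_s)=m_sa_s-\partial u_s .$$
The second equality shows that D holds in $H_1(F)$. The first shows that
$r(z_q)$ represents $\delta[z_q]$. So by (\ref{les}) and Lemma 2, the
subgroup of $H_1(F)$ generated by the $r$'s has the defining relations A, B,
C, and the quotient by this subgroup is $H_1(M)$. In particular, the $r$'s,
$\gamma_k$ and $a_s$ generate $H_1(F)$.

Now take any relation $x+\sum c_k\gamma_k+\sum d_sa_s=0$ in $H_1(F)$, where
$x$ is a combination of the $r$'s. Its image in $H_1(M)$ shows that $c_k=0$
and that $m_s$ divides $d_s$. Hence D turns it into a relation among the
$r$'s alone, and such a relation follows from A, B, C. \hfill$\Box$

\vspace{0.3cm}

{\bf IV. The Cases $n=2$ and $n=3$. Other Complexes.}

\vspace{0.2cm}

Proof of part II. Neighbors share no triangle, and the dual cell of an edge
has no 2-cells. So there are no relations A or B. There are no relations D
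because $H_1(M)$ is free. The group $H_2(M)$ is generated by the sum of the
positively oriented triangles, each framed by itself. Relation C for this
cycle is the stated one. \hfill$\Box$

\medskip
Proof of part III. For an edge $e=[ij]$ of a triangle $\Delta=[ijl]$ put
$\rho_{e\Delta}=\rho^{TT'}_{ij}$, with $T,T'$ as in the statement. Exchanging
$i$ and $j$ exchanges $T$ and $T'$, so $\rho_{e\Delta}$ is well defined.
These are all the local invariants. The monomials of the local relations are
$$A_\Delta=\prod_{e\subset\Delta}\rho_{e\Delta},\qquad
B_e=\prod_{\Delta\supset e}\rho_{e\Delta}.$$
To see the second formula, list the positively oriented tetrahedra around $e$
as $T_p=[i\,j\,l_{p-1}\,l_p]$. Then $\partial T_p=[ijl_p]+\ldots$ and
$\partial T_{p+1}=[jil_p]+\ldots$, as required. Thus
$\prod A_\Delta=\prod B_e=\prod\rho_{e\Delta}$.

Consider any dependence. It involves no relation D, since $\mu(a_s)$ occurs
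in only one relation. Read it in $H_1(N)$, where A and B vanish. Since
$\delta$ is injective and the $z_q$ form a basis, it involves no relation C
either. So it has the form $\prod A_\Delta^{x_\Delta}\prod B_e^{y_e}$, and the
exponent of $\rho_{e\Delta}$ gives $x_\Delta+y_e=0$ whenever
$e\subset\Delta$. The incidence graph of the edges and triangles of $M$ is
connected. Hence all $x_\Delta$ and all $-y_e$ are the same integer.
\hfill$\Box$

\begin{re}\rm
Theorem 1 of \cite{N} speaks of a basis $z_1,\ldots,z_{b_2}$ of $H_2(M)$,
while Theorem 4 there imposes C for every cycle. If $H_2(M)$ has torsion, as
for $\mathbb RP^3\times S^1$, the basis must be understood to include
generators of finite order. Otherwise some nontrivial character
$H_2(M)\to\mathbb C^*$ is trivial on all the $z_q$. Since $\delta$ is
injective and $\mathbb C^*$ is divisible, this character extends to $H_1(N)$.
The extension solves A, B, C, and we can solve D by extracting roots. But
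$\rho(z)\neq1$ for some cycle $z$, so no connection has these invariants.
\end{re}

\begin{re}\rm
In part I the manifold structure enters only through (\ref{dual}). Let $M$ be
any finite connected complex in which every simplex lies in an $n$-simplex.
Call any two distinct $n$-simplices neighbors, and let $D_\sigma$ be the
abstract simplex whose vertices are the $T\supset\sigma$. Then (\ref{dual})
holds, B becomes $\rho^{TT'}_{ij}\rho^{T'T''}_{ij}\rho^{T''T}_{ij}=1$, and
part I holds with the same proof.

For a manifold with boundary one can also keep the original neighbors. The
graph of neighbors containing $\sigma$ is connected, and attaching a 2-cell
along each of its closed paths gives (\ref{dual}). Then B is imposed for all
these paths, as in \cite[Lemma 1]{N}.

Finiteness serves only to split $H_1(M)$ into cyclic summands. Without it,
(\ref{les}) and Lemmas 1 and 2 still show that a connection is determined up
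to gauge by the $\rho$'s and by its holonomy along any closed framed paths
generating $H_1(M)$.
\end{re}

\end{document}
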